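# Global exponential stability of the spherical gas bubble, with the exact rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai and Weinstein proved that the equilibria of Prosperetti's model of a heat-conducting gas bubble are exponentially stable under small radial perturbations. We remove the smallness assumption. Every radial solution exists for all time and converges in every $C^j$ norm to the equilibrium of the same mass, even without viscosity. We determine the exact rate and show that it is attained on an open dense set of data. We also show that no acoustic forcing, however strong, produces a singularity in finite time.

## 1. Introduction

### The model

The gas occupies $\{|x|<R(t)\}\subset\mathbb R^3$. Its radial density $\rho(x,t)$ and uniform pressure $p(t)$ satisfy

$$
\rho_t=k\Delta\log\rho+\frac{\dot p}{\gamma p}\Big(\frac13x\cdot\nabla\rho+\rho\Big),\qquad
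\dot R=-k\frac{\rho_r}{\rho^2}\Big|_{|x|=R}-\frac{R\dot p}{3\gamma p},\qquad
p=\Theta\rho|_{|x|=R}. \tag{1.1}
$$

Here $\gamma>1$, and $k=\kappa/(\gamma c_v)$ and $\Theta=\mathscr R_gT_\infty$ are positive constants. The liquid contributes the Rayleigh–Plesset equation

$$
\rho_l\Big(R\ddot R+\frac32\dot R^2\Big)+4\mu_l\frac{\dot R}R=p-p_\infty-\frac{2\sigma}R,\qquad \rho_l>0,\quad \mu_l\ge0. \tag{1.2}
$$

This is the system of [P, BV, LW1]. It conserves the mass $M=\int\rho\,dx$.

### Best previous results

- Biro and Velázquez [BV] proved local well-posedness and an energy identity. They also proved global existence and Lyapunov stability near equilibrium.
- Lai and Weinstein [LW1, Theorem 6.7] proved that data sufficiently close to equilibrium in $C^{2+2\alpha}$ converge at some exponential rate.
- In [LW2] they gave lower bounds for the linear decay rate and constructed stable periodic solutions for small periodic forcing.
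- Hao, Luo and Yang [HLY] proved small-data exponential stability for a bubble in a finite liquid shell. They also gave two-sided spectral bounds for small liquid volume.

All these stability results are local. In [LW2, §1.3] the authors ask whether stability holds for arbitrarily large radial perturbations, and whether large data or strong forcing can cause a finite-time singularity. In [LW1, §1.3] they ask whether the equilibrium minimizes the energy globally. We know of no earlier answer to these questions, and we answer all of them.

### New results

We treat the more general liquid equation

$$
I(R)\ddot R+\tfrac12I'(R)\dot R^2+\Gamma(R)\dot R=4\pi R^2\big(p-P(R)-f(t)\big). \tag{1.3}
$$

Here $f\in C^1$, and $I>0$, $\Gamma\ge0$ and $P$ are real analytic on $(0,\infty)$. We assume that $\Pi(R)=\frac{4\pi}3R^3P(R)$ satisfies

$$
\Pi(0+)=0,\qquad \Pi(\infty)=\infty,\qquad \Pi'>0\text{ wherever }\Pi>0. \tag{1.4}
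$$

Equation (1.2) is the case $I=4\pi\rho_lR^3$, $\Gamma=16\pi\mu_lR$, $P=p_\infty+2\sigma/R$. It satisfies (1.4) if $p_\infty>0$ and $\sigma\in\mathbb R$, or if $p_\infty=0<\sigma$.

The shell model of [HLY] is also covered. With outer radius $\bar R=(R^3+\bar V)^{1/3}$, it has
$$I=4\pi\rho_lR^3(1-R/\bar R),\qquad \Gamma=16\pi\mu_lR(1-R^3/\bar R^3),\qquad P=2\sigma/R+2\bar\sigma/\bar R .$$

Fix $M>0$. By (1.4) there is a unique $R_*$ with $\Pi(R_*)=\Theta M$. The equilibrium density is $\rho_*=3M/(4\pi R_*^3)$. Put

$$
a_*=\frac{k}{\rho_*R_*^2},\quad \theta=1-\frac1\gamma,\quad \nu=\frac{\Gamma(R_*)}{I(R_*)},\quad \omega_0^2=\frac{3\Pi'(R_*)}{R_*I(R_*)},\quad \alpha_0=\frac{3\Theta M}{R_*^2I(R_*)},
$$

$$
G(\tau)=\frac1\gamma+6\theta\sum_{j\ge1}\frac{a_*}{\tau+\pi^2j^2a_*},\qquad
D(\tau)=\tau^2+\nu\tau+\omega_0^2+3\alpha_0\Big(\frac1{G(\tau)}-1\Big).
$$

For (1.2), $GD$ is a constant multiple of the function $Q$ of [LW1]. Define
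$$\beta=-\max\{\operatorname{Re}\tau:D(\tau)=0\},$$
and let $d$ be the largest multiplicity of a zero of $D$ on the line $\operatorname{Re}\tau=-\beta$. Lemma 6 shows that the maximum exists, that $\beta>0$, and that $1\le d\le3$.

Let $B$ be the unit ball and $\bar\rho(y,t)=\rho(R(t)y,t)$. Call data *admissible* if $R_0>0$, $\dot R_0\in\mathbb R$, and $\bar\rho_0\in W^{5/3,6}(B)$ is radial and positive on $\bar B$. Every positive radial $C^2(\bar B)$ density qualifies, and no compatibility condition is required.

A *solution* has $0<R\in C^2$, $p\in C^1$, and a positive radial $\bar\rho$ of class $W^{2,1}_6$ on compact time intervals. Set
$$
\operatorname{dist}_j(t)=\|\bar\rho(t)-\rho_*\|_{C^j(\bar B)}+|R(t)-R_*|+|\dot R(t)|.
$$
Let $E$ be the total energy minus its equilibrium value; see (3.1).

**Theorem 1.** *Assume (1.4) and $f=0$.*

**(a)** *For all admissible data, (1.1), (1.3) has a unique solution on $[0,\infty)$. It is smooth for $t>0$.*

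**(b)** *Suppose the data have mass $M$, with $K^{-1}\le\rho_0\le K$ and $|\dot R_0|\le K$. Then $C^{-1}\le\rho,R\le C$ for all $t\ge0$, and for every $j$,*
$$
\operatorname{dist}_j(t)\le C_j\,E(0)^{1/2}\,t^{d-1}e^{-\beta t}\qquad(t\ge1).
$$
*The constants depend only on $j$, $K$, $M$ and the model, and not on derivatives of $\rho_0$.*

**(c)** *For an open dense subset of the admissible data of mass $M$,*
$$
\liminf_{t\to\infty}\,t^{1-d}e^{\beta t}\operatorname{dist}_0(t)>0 .
$$

**Theorem 2.** *Consider (1.1), (1.2) with an arbitrary $p_\infty\in C^1([0,\infty))$, of any size and sign. All admissible data give a unique global solution.*

*Suppose also that $\dot p_\infty\in L^1(0,\infty)$ and $p_{\infty,*}=\lim_{t\to\infty}p_\infty(t)>0$. Then the solution converges to the equilibrium of mass $M$ for $p_{\infty,*}$. With $C,c>0$ depending on the solution,*
$$
\operatorname{dist}_3(t)\le Ce^{-ct}+C\sup_{s\ge t/2}|p_\infty(s)-p_{\infty,*}|\qquad(t\ge1).
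$$

Global minimality of the equilibrium is proved in Lemma 1. All results concern radial solutions.

The main obstacle for large data is that $\dot p$ contains the heat flux at the free boundary, which the energy does not control pointwise. We first show that the energy bounds $p$. The maximum principle for the entropy then bounds $\rho$. Finally, a barrier built from the Lagrangian mass coordinate bounds the flux by the *square root* of its own recent supremum, which closes the estimate.

## 2. Reformulation and local theory

Write $r=|y|$, let $\langle\cdot\rangle$ be the average over $B$, and let $\|\cdot\|$ be the $L^2(B)$ norm. We use the unknown $U=(u,q,v)$, where
$$
u=\log\frac{\bar\rho}{\bar\rho|_{\partial B}},\qquad q=\log\frac R{R_*},\qquad v=\frac{\dot R}R .
$$
Put $|U|^2=\|u\|^2+q^2+v^2$, $N=\langle e^u\rangle$ and $n=e^u/N$. Conservation of mass gives
$$
\bar\rho=\rho_*e^{-3q}n,\qquad p=\Theta\rho_*e^{-3q}/N. \tag{2.1}
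$$
Define
$$
a=a_*e^qN,\qquad b=-a\,u_r(1,t),\qquad h=3(\gamma-1)(b-v),\qquad
\mathcal H=\partial_t-ae^{-u}\Delta-b\,y\cdot\nabla,
$$
$$
W(R)=3\int_{R_*}^R\big(\Pi(s)-\Theta M\big)\frac{ds}s .
$$
The second equation of (1.1) says that
$$
\dot p/p=3\gamma(b-v),\qquad\text{that is,}\qquad h=\theta\,\dot p/p. \tag{2.2}
$$
Since $\partial_t\log\rho=\dot p/p+u_t-v\,y\cdot\nabla u$, the system becomes
$$
\mathcal Hu=-h,\quad u|_{\partial B}=0,\qquad \dot q=v,\qquad \dot v=F(N,q,v)-\frac{4\pi R}{I}f, \tag{2.3}
$$
where
$$
F=\frac1{RI}\Big[-W'(R)+\frac{3\Theta M}R\Big(\frac1N-1\Big)-\Gamma Rv-\frac12I'R^2v^2\Big]-v^2 .
$$

Conversely, let $U$ solve (2.3) and define $\bar\rho,p$ by (2.1). Multiply the first equation of (2.3) by $e^u$ and average. Since $a\langle\Delta u\rangle=-3b$ and $\langle y\cdot\nabla e^u\rangle=3-3N$, we get
$$
\dot N/N=-3b-h=-3\gamma b+3(\gamma-1)v. \tag{2.4}
$$
This gives (2.2), and hence (1.1). So the two systems are equivalent. From (2.3) and (2.4) we also obtain
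$$
n_t=\operatorname{div}\Big(\frac aN\nabla u+bny\Big),\quad\text{with zero normal flux on }\partial B. \tag{2.5}
$$

### Standard tools

Let $\mathcal C^l$ denote the parabolic Hölder space $C^{l,l/2}$. In (T1) and (T2) the domain is a bounded cylinder over $B$, the function $w$ vanishes on $\partial B$, and $\mathsf a>0$, $1/\mathsf a$, $\mathsf b$ are bounded.

**(T1)** [LSU, Theorem III.10.1]. A bounded solution of $w_t=\operatorname{div}(\mathsf a\nabla w)+\mathsf b\cdot\nabla w+g$, with $g$ bounded, is Hölder continuous up to $\partial B$ away from the initial time. The estimate depends only on these bounds and on the distance from the initial time.

**(T2)** [LSU, Theorems IV.9.1 and IV.5.2, Lemma II.3.3]. Let $\mathsf a$ be continuous and $s\in\{2,6\}$. The problem $w_t=\mathsf a\Delta w+\mathsf b\cdot\nabla w+g$ with zero initial data is uniquely solvable, and $\|w\|_{W^{2,1}_s}\le C\|g\|_{L^s}$. Here $C$ depends on the coefficient bounds and on the modulus of continuity of $\mathsf a$.

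If $\mathsf a,\mathsf b,g\in\mathcal C^l$ with $0<l\notin\mathbb N$, and $g$ vanishes near the initial time, then $\|w\|_{\mathcal C^{l+2}}\le C\|g\|_{\mathcal C^l}$, with $C$ depending also on the $\mathcal C^l$ norms of $\mathsf a,\mathsf b$. Moreover $W_2^{2,1}\subset L^6$ and $W_6^{2,1}\subset\mathcal C^{7/6}$.

For the other two tools, consider the following spaces of radial functions:
$$
X_0=L^6\times\mathbb R^2,\qquad X_1=(W^{2,6}\cap W_0^{1,6})\times\mathbb R^2,
$$
$$
X=(X_0,X_1)_{5/6,6}=(W^{5/3,6}\cap W^{1,6}_0)\times\mathbb R^2\subset C^1(\bar B)\times\mathbb R^2 .
$$
On a time interval, put $\mathbb E_0=L^6(X_0)$ and $\mathbb E_1=W^{1,6}(X_0)\cap L^6(X_1)\subset C_b(X)$. An operator $A$ has *maximal regularity* if $Z\mapsto(\dot Z+AZ,Z(0))$ is an isomorphism $\mathbb E_1\to\mathbb E_0\times X$.

**(T3)** [KPW, §2]. Let $(A,\mathcal G):X\to\mathcal L(X_1,X_0)\times X_0$ be locally Lipschitz, and let each $A(U)$ have maximal regularity on bounded intervals. Then for every $U(0)\in X$, the equation $\dot U+A(U)U=\mathcal G(U)$ has a unique maximal solution, locally of class $\mathbb E_1$.

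**(T4)** [Do]. If $A$ has maximal regularity on bounded intervals and $e^{-tA}$ decays exponentially, then $A$ has maximal regularity on $(0,\infty)$.

### Local existence

Admissible data of mass $M$ correspond homeomorphically to the whole space $X$. System (2.3) has the form in (T3), with $A(U)=\operatorname{diag}(-ae^{-u}\Delta,0,0)$. If $f\ne0$, we adjoin $t$ as an unknown. Because $X\subset C^1(\bar B)\times\mathbb R^2$, the maps $A$ and $\mathcal G$ are locally Lipschitz, and real analytic when $f=0$. Maximal regularity follows from (T2).

Thus there is a unique maximal solution on some interval $[0,T^*)$. On compact time intervals $u\in\mathcal C^{7/6}$, so $h$ and the coefficients of $\mathcal H$ lie in $\mathcal C^{1/6}$. By (T2) with a time cutoff, $u$ is classical up to $\partial B$ for $t>0$.

## 3. The energy

Define
$$
E=\frac{\Theta M}{\gamma-1}\Big[\frac1N-1+\log N+\gamma\langle n\log n\rangle\Big]+\frac12I(R)\dot R^2+W(R). \tag{3.1}
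$$
For (1.2), substituting (2.1) and $c_vT_\infty=\Theta/(\gamma-1)$ shows that $E=\mathcal E_{\rm total}-\mathcal E_*$ in the notation of [LW1]. The dissipation law below is that of [BV, LW1, HLY]. The form (3.1) shows that the energy is globally coercive.

**Lemma 1.** *We have $E\ge0$ on $X$, with equality only at $U=0$. On each set $\{E\le K\}$, the quantities $N,R,p,a$ are bounded above and away from zero, and $v$ is bounded. Along solutions,*
$$
\dot E=-\frac{k\Theta}{\theta}R\,\|\nabla u\|^2-\Gamma\dot R^2-4\pi R^2\dot R\,f. \tag{3.2}
$$

*Proof.* Since $\langle n\rangle=1$, we have $\langle n\log n\rangle=\langle n\log n-n+1\rangle\ge0$, with equality only for $n\equiv1$. The function $1/N-1+\log N$ is positive for $N\neq1$ and tends to infinity at $0$ and $\infty$. By (1.4), $W$ is positive for $R\ne R_*$ and also tends to infinity at $0$ and $\infty$. Together with (2.1), this proves the first two claims.

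By (2.5) and (2.4),
$$
\frac d{dt}\langle n\log n\rangle=-\frac aN\langle|\nabla u|^2\rangle-3b\Big(\frac1N-1\Big),
$$
$$
\frac d{dt}\Big(\frac1N+\log N\Big)=\Big(\frac1N-1\Big)\big(3\gamma b-3(\gamma-1)v\big).
$$
By (1.3),
$$
\frac d{dt}\Big(\frac12I\dot R^2+W\Big)=3\Theta M\Big(\frac1N-1\Big)v-\Gamma\dot R^2-4\pi R^2\dot Rf .
$$
In $\dot E$, all terms containing $1/N-1$ cancel. Since $Ma/N=kR|B|$, we obtain (3.2). ∎

## 4. Estimates for large data

Throughout this section, $U$ is a solution on $[0,T)$ such that
$$
\|u(0)\|_\infty\le K,\qquad E(t)\le K,\qquad |f(t)|\le K\qquad(0\le t<T). \tag{4.1}
$$
Constants $C,c>0$ depend only on $K$, $M$ and the model. In particular, they do not depend on $T$.

**Lemma 2.** *There is such a constant $\Lambda\ge1$ with $|u|\le\Lambda$. Moreover $c|U|^2\le E\le C|U|^2$.*

*Proof.* Let $z=u+\theta\log p$, which is an affine function of the specific entropy. By (2.2) and (2.3), $\mathcal Hz=0$. On $\partial B$ we have $z=\theta\log p$, which is bounded by Lemma 1. The maximum principle bounds $z$, and hence $u$.

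So $n$ is bounded above and away from zero, and the bracket in (3.1) is comparable to $(\log N)^2+\|\log n\|^2$. This is comparable to $\|u\|^2$, because $u=\log n+\log N$ and $|\log N|\le C\|u\|$. Finally, $W$ is comparable to $q^2$ because $W''(R_*)>0$. ∎

**Lemma 3 (boundary flux).** *We have $|b(t)|+|h(t)|\le C\min(t,1)^{-1/2}$.*

*Proof.* Introduce the mass coordinate
$$
m(r,t)=\int_r^1n(s,t)\,s^2\,ds .
$$
By (2.5) and $n_r=nu_r$,
$$
m_r=-r^2n,\qquad m_t=-r^2\Big(\frac aNu_r+brn\Big),\qquad \Delta m=-n(4r+r^2u_r).
$$
In $\mathcal Hm$, both the terms containing $b$ and those containing $u_r$ cancel:
$$
\mathcal Hm=4ar/N\ge0. \tag{4.2}
$$
By Lemmas 1 and 2, there are $\delta_0,c_0>0$ such that $r\ge\frac12$ and $2ae^{-u}m_r^2\ge c_0$ wherever $m\le\delta_0$.

Fix $t_0\in(0,T)$. Put
$$
\ell=\tfrac12\min(t_0,1),\qquad H=\sup_{[t_0-\ell,t_0]}|h|,\qquad \delta^{-2}=\delta_0^{-2}+c_0^{-1}(\ell^{-1}+H).
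$$
On the compact set $\Omega=\{0\le m\le\delta,\ t_0-\ell\le t\le t_0\}$, consider
$$
\Psi=\Lambda\Big(\frac{2m}\delta-\frac{m^2}{\delta^2}+\frac{t_0-t}\ell\Big).
$$
By (4.2),
$$
\mathcal H\Psi=\Lambda\Big[\frac2\delta\Big(1-\frac m\delta\Big)\mathcal Hm+\frac{2ae^{-u}m_r^2}{\delta^2}-\frac1\ell\Big]\ge\Lambda\Big(\frac{c_0}{\delta^2}-\frac1\ell\Big)>H .
$$
Hence $\mathcal H(\Psi\pm u)>0$ in $\Omega$. Where $m=0$ we have $\Psi\ge0=u$. Where $m=\delta$ or $t=t_0-\ell$ we have $\Psi\ge\Lambda\ge|u|$. The maximum principle gives $|u|\le\Psi$ in $\Omega$.

Both $u$ and $\Psi$ vanish at $(r,t)=(1,t_0)$, so $|u_r(1,t_0)|\le2\Lambda/(\delta N)$. Since $|h|\le C(1+|b|)$ and $\ell\le1$, it follows that
$$
b(t_0)^2\le C\Big(\ell^{-1}+\sup_{[t_0-\ell,t_0]}|b|\Big). \tag{4.3}
$$

For $T'<T$, let $\mathcal B=\sup_{0<t\le T'}\min(t,1)^{1/2}|b(t)|$. This is finite because $b$ is continuous on $[0,T']$. On $[t_0-\ell,t_0]$ we have $\min(t,1)\ge\ell$. Multiplying (4.3) by $2\ell$ and taking the supremum over $t_0\le T'$ gives $\mathcal B^2\le C(1+\mathcal B)$. Thus $\mathcal B\le C$, independently of $T'$. ∎

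**Lemma 4 (smoothing).** *Let $0<\varepsilon\le1$, $\varepsilon\le t<T$, and $\Sigma=\sup_{[t-\varepsilon,t]}(|U|+|f|)$. Then*
$$
\|u\|_{W_6^{2,1}(B\times(t-\varepsilon/2,t))}+\|u(t)\|_{C^3}\le C_\varepsilon\Sigma .
$$
*If $f=0$, then $U$ is smooth for positive times, and $\|u(t)\|_{C^j}\le C_{j,\varepsilon}\Sigma$ for every $j$.*

*Proof.* We work on finitely many shrinking cylinders $B\times(t',t)$ with $t-\frac34\varepsilon\le t'\le t-\frac12\varepsilon$. Constants may depend on $\varepsilon$. On these cylinders $b$ and $h$ are bounded by Lemma 3, so $a$ is uniformly Lipschitz by (2.4).

The function $w=e^u-1$ vanishes on $\partial B$ and solves
$$
w_t=\operatorname{div}(ae^{-u}\nabla w)+b\,y\cdot\nabla w-he^u .
$$
By (T1), $w$ satisfies a uniform Hölder bound. So does the coefficient $ae^{-u}$.

Let $\chi$ be a time cutoff that vanishes near the bottom of the current cylinder and equals $1$ on the next. Then
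$$
\mathcal H(\chi u)=\dot\chi u+3(\gamma-1)\big(a\,(\chi u)_r(1,\cdot)+\chi v\big). \tag{4.4}
$$
For radial $\phi$ and every $\eta>0$, we have the trace inequality
$$|\phi_r(1)|\le\eta\|\phi\|_{W^{2,s}}+C_\eta\|\phi\|_{L^s}.$$
Apply (T2) to (4.4) and absorb the boundary term. This gives
$$\|\chi u\|_{W^{2,1}_s}\le C(\|u\|_{L^s}+\Sigma).$$
Use this first with $s=2$, and then, since $W^{2,1}_2\subset L^6$, with $s=6$. We obtain the $W^{2,1}_6$ bound, and hence $\|u\|_{\mathcal C^{7/6}}\le C\Sigma$.

Now suppose that $\|u\|_{\mathcal C^{l+1}}+\|(q,v)\|_{\mathcal C^l}\le C\Sigma$ for some $l\in\frac16+\mathbb N_0$. Since $\Sigma\le C$, the coefficients of $\mathcal H$ are bounded in $\mathcal C^l$. The right side of (4.4) has $\mathcal C^l$ norm at most $C\Sigma$. So (T2) gives $\|u\|_{\mathcal C^{l+2}}\le C\Sigma$ on the next cylinder.

By (2.3) and $F(1,0,0)=0$, the pair $(q,v)$ has Lipschitz norm at most $C\Sigma$. We may therefore take $l=\frac16$ and then $l=\frac76$, which gives the $C^3$ bound. If $f=0$, the induction hypothesis and (2.3) also give $\|(q,v)\|_{\mathcal C^{l+2}}\le C\Sigma$, so the induction continues indefinitely. ∎

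When $\Gamma=0$, the dissipation in (3.2) controls only $u$. We recover $q$ and $v$ by adding cross terms to the energy, as in the method of hypocoercivity [V]. The second moment of the density supplies a cross term in which the boundary flux cancels.

**Lemma 5 (decay).** *We have*
$$
E(t)\le Ce^{-ct}E(0)+C\int_0^te^{-c(t-s)}f(s)^2\,ds .
$$

*Proof.* Let $J=\langle|y|^2n\rangle$, which is at least $c$. By (2.5) and $\langle y\cdot\nabla u\rangle=-3\langle u\rangle$,
$$\dot J=\frac{6a}N\langle u\rangle-2bJ.$$
Set
$$Y=\log\frac{5J}3-\frac2{3\gamma}\log N.$$
Then $|Y|\le C\|u\|$, because $\langle|y|^2\rangle=3/5$. By (2.4),
$$
\dot Y=\frac{6a}{NJ}\langle u\rangle-2\theta v .
$$

By (2.3),
$$\dot v=-\frac{W'(R)}{RI}+O(\|u\|+|v|+|f|).$$
By (1.4), $qW'(R)\ge cq^2$ and $|W'(R)|\le C|q|$. Therefore
$$
\frac d{dt}(Yv)\le-2\theta v^2+C\|u\|(|U|+|f|),\qquad
\frac d{dt}(qv)\le-cq^2+C_1(v^2+\|u\|^2+f^2).
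$$
Put $Z=Yv+(\theta/C_1)qv$. Then $|Z|\le C|U|^2$, and Young's inequality gives
$$
\dot Z\le-c(q^2+v^2)+C(\|u\|^2+f^2).
$$

By (3.2) and Poincaré's inequality, $\dot E\le-c\|u\|^2+C|f||v|$. For a small fixed $\eta>0$, Lemma 2 shows that $E+\eta Z$ is comparable to $E$, and
$$
\frac d{dt}(E+\eta Z)\le-c(E+\eta Z)+Cf^2 .
$$
Gronwall's inequality finishes the proof. ∎

## 5. Global existence

Suppose $T^*<\infty$ and (4.1) holds on $[0,T^*)$ for some $K$. Apply Lemma 4 with $\varepsilon=\min(1,T^*/2)$ and let $t\uparrow T^*$. Since $\dot q$ and $\dot v$ are bounded, we get $U\in\mathbb E_1(0,T^*)$. Hence $U(t)$ has a limit in $X$ as $t\uparrow T^*$, and (T3) extends the solution. This contradicts maximality. So for global existence it suffices to bound $E$ on bounded time intervals.

**Proof of Theorem 1(a).** If $f=0$, then $E$ is nonincreasing, so $T^*=\infty$. Smoothness follows from Lemma 4. ∎

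**Proof of Theorem 2.** Write $p_\infty=p_{\infty,*}+f$. For the first assertion, $p_{\infty,*}$ may be any positive constant. Let $V=\frac{4\pi}3R^3$. Since $W\sim p_{\infty,*}V$ as $R\to\infty$, we have
$$V+R^3\dot R^2\le C(1+E).$$
As $2R^2|\dot R|\le R^3\dot R^2+R$, identity (3.2) gives $\dot E\le C|f|(1+E)$. Hence the solution is global.

For the second assertion, $f\to0$ and $\dot f\in L^1$. For large $t$ we have $|f|V\le\frac12(1+E)$. Then $\tilde E=1+E+fV$ is comparable to $1+E$, and (3.2) gives
$$\frac{d\tilde E}{dt}\le\dot fV\le C|\dot f|\tilde E.$$
Thus (4.1) holds on $[0,\infty)$ for some $K$. Split the integral in Lemma 5 at $t/2$. Then apply Lemma 2, Lemma 4 with $\varepsilon=\frac12$, and (2.1). ∎

## 6. The exact rate

From now on $f=0$. Write (2.3) as $\dot U=LU+\mathcal N(U)$, where $L$ is the linearization at $0$:
$$
LU=\big(A_0u+3(\gamma-1)v,\ \ v,\ \ -\omega_0^2q-\nu v-\alpha_0\langle u\rangle\big),\qquad
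A_0u=a_*\big(\Delta u+(\gamma-1)\langle\Delta u\rangle\big).
$$
Since $\langle\Delta u\rangle=3u_r(1)$, the operator $L$ differs from $\operatorname{diag}(a_*\Delta,0,0)$ by a lower-order term, bounded from $X$ to $X_0$. So, on the complexification of $X_0$, $L$ has compact resolvent and generates an analytic semigroup. Also $-L$ has maximal regularity on bounded intervals.

The existence of a spectral gap is known [LW1, HLY]. We need the following precise form.

**Lemma 6.** *The spectrum of $L$ is the zero set of $D$. It is nonempty and lies in $\{\operatorname{Re}\tau<0\}$. The order of each pole of the resolvent equals the multiplicity of the corresponding zero, which is at most $3$. Consequently $\beta>0$ and*
$$
\|e^{tL}\|_{X_0\to X_0}\le C(1+t)^{d-1}e^{-\beta t}\qquad(t\ge0). \tag{6.1}
$$

*Proof.* **Step 1: the operator $A_0$.** On radial $L^2$, use the equivalent inner product $(u,w)=\langle u\bar w\rangle-\theta\langle u\rangle\langle\bar w\rangle$. Then
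$$(A_0u,w)=-a_*\langle\nabla u\cdot\nabla\bar w\rangle.$$
So $A_0$ has an orthonormal basis of real eigenfunctions $\phi_j$, with eigenvalues $-\lambda_j<0$. The $\phi_j$ are smooth, so the spectrum in $L^6$ is the same.

An eigenfunction $\phi$ cannot have mean zero. Otherwise, averaging its equation gives $\phi_r(1)=0$. Then $\phi$ solves a homogeneous radial ODE with zero Cauchy data at $r=1$, so $\phi=0$. In particular the eigenvalues are simple, and we order them as $0<\lambda_1<\lambda_2<\cdots$.

**Step 2: a formula for $D$.** Let $\psi_\tau=(\tau-A_0)^{-1}1$, first for $\tau>0$. Then $(\tau-a_*\Delta)\psi_\tau$ is a constant $\xi$, and averaging shows that
$$\xi=\gamma^{-1}+\theta\tau\langle\psi_\tau\rangle.$$
Expansion in the Dirichlet eigenfunctions $\sin(j\pi r)/r$ gives
$$
\theta\tau\langle\psi_\tau\rangle=\xi\,\theta\sum_j\frac6{\pi^2j^2}\,\frac{\tau}{\tau+\pi^2j^2a_*}=\xi\,(1-G(\tau)).
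$$
Hence $(\gamma-1)\tau\langle\psi_\tau\rangle=1/G-1$. Now expand $\psi_\tau$ in the $\phi_j$, using $(1,\phi_j)=\langle\phi_j\rangle/\gamma$. By analytic continuation,
$$
D(\tau)=\tau^2+\nu\tau+\omega_0^2+\tau\sum_j\frac{c_j}{\tau+\lambda_j},\qquad c_j=3\alpha_0\theta\langle\phi_j\rangle^2>0,\qquad \sum_jc_j<\infty. \tag{6.2}
$$

**Step 3: the resolvent.** For $\tau\notin\{-\lambda_j\}$, the equation $(\tau-L)U=(g_1,g_2,g_3)$ is equivalent to
$$
v=\tau q-g_2,\qquad u=(\tau-A_0)^{-1}g_1+3(\gamma-1)v\,\psi_\tau,
$$
$$
D(\tau)q=g_3+\big(\tau+\nu+3\alpha_0(\gamma-1)\langle\psi_\tau\rangle\big)g_2-\alpha_0\langle(\tau-A_0)^{-1}g_1\rangle .
$$
So, away from the points $-\lambda_j$, the poles of the resolvent are exactly the zeros of $D$, with the same orders.

Each $-\lambda_j$ is a pole of $D$ and is not an eigenvalue of $L$. Indeed, if $LU=-\lambda_jU$, pairing the first component with $\phi_j$ gives $v=0$. Then $q=0$, $\langle u\rangle=0$ and $A_0u=-\lambda_ju$. By Step 1, $u=0$.

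**Step 4: the zeros.** We have $D(0)>0$. By (6.2), $\operatorname{Re}(D(\tau)/\tau)>0$ when $\operatorname{Re}\tau\ge0$ and $\tau\neq0$. So all zeros have negative real part.

Put $\lambda_0=0$. Then $D$ changes sign on each interval $(-\lambda_j,-\lambda_{j-1})$, so zeros exist. If the sum in (6.2) is truncated after $l$ terms, the resulting function has $l+2$ zeros, with at least one in each of the first $l$ intervals. A disc meeting at most one of the intervals therefore contains at most three of these zeros. By Hurwitz's theorem, every zero of $D$ has multiplicity at most $3$.

Since $L$ is sectorial with compact resolvent, each right half-plane contains finitely many eigenvalues. Thus $\beta$ is well defined and positive. Splitting off the eigenvalues on $\operatorname{Re}\tau=-\beta$ gives (6.1). ∎

**Proof of Theorem 1(b).** The hypotheses bound $\|u(0)\|_\infty$, $|q(0)|$ and $|v(0)|$, and hence $E(0)$. So (4.1) holds on $[0,\infty)$, after enlarging $K$. The bounds on $\rho$ and $R$ follow from Lemmas 1 and 2.

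Since $E$ is nonincreasing, Lemmas 2 and 4 give, for $t\ge1$,
$$
\|u(t)\|_{C^j}+|q(t)|+|v(t)|\le C_jE(t-1)^{1/2},\qquad \|\mathcal N(U(t))\|_{X_0}\le CE(t-1). \tag{6.3}
$$
The second bound follows from the first with $j=2$, because $\mathcal N$ vanishes to second order at $0$.

By Lemma 5, there is $\omega\in(0,\frac34\beta]$ such that
$$
E(t)^{1/2}\le CE(0)^{1/2}e^{-\omega t}\qquad(t\ge0). \tag{6.4}
$$
Whenever (6.4) holds, (6.3) and $E(0)\le C$ give $\|\mathcal N(U(t))\|_{X_0}\le CE(0)^{1/2}e^{-2\omega t}$ for $t\ge1$. Insert this and (6.1) into
$$
U(t)=e^{(t-1)L}U(1)+\int_1^te^{(t-s)L}\mathcal N(U(s))\,ds .
$$
Since $E^{1/2}\le C\|U\|_{X_0}$, we obtain (6.4) with $\omega$ replaced by $\min(2\omega,\frac34\beta)$.

After finitely many steps, $\omega=\frac34\beta$. Then $2\omega>\beta$, and one more step gives
$$E(t)^{1/2}\le CE(0)^{1/2}(1+t)^{d-1}e^{-\beta t}.$$
The claim follows from (6.3) and (2.1). ∎

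**Proof of Theorem 1(c).** Let $\tau_0$ be a zero of $D$ of multiplicity $d$ with $\operatorname{Re}\tau_0=-\beta$, and let $\mathsf P$ be its spectral projection. By Lemma 6,
$$\mathsf K:=(L-\tau_0)^{d-1}\mathsf P\ne0,\qquad (L-\tau_0)^d\mathsf P=0.$$
On the finite-dimensional range of $\mathsf P$, the semigroup $e^{tL}$ extends to a group.

We have just shown that $\|\mathcal N(U(t))\|_{X_0}=O(e^{-3\beta t/2})$. So for every $U_0\in X$ the limit
$$
\zeta(U_0)=\lim_{t\to\infty}e^{-tL}\mathsf PU(t)=\mathsf PU_0+\int_0^\infty e^{-sL}\mathsf P\mathcal N(U(s))\,ds \tag{6.5}
$$
exists, and $\mathsf PU(t)=e^{tL}\zeta(U_0)+O(e^{-3\beta t/2})$. Consequently
$$
t^{1-d}e^{-\tau_0t}\,\mathsf PU(t)\longrightarrow\frac{\mathsf K\zeta(U_0)}{(d-1)!}.
$$
Since $\|\mathsf PU\|_{X_0}\le C\operatorname{dist}_0$, the lower bound in (c) holds whenever $\mathsf K\zeta(U_0)\ne0$.

We will show that $\zeta$ is real analytic on $X$ and that $\zeta'(0)=\mathsf P$. Since $X$ is dense in $X_0$, the analytic map $\mathsf K\zeta$ is then not identically zero. As $X$ is connected, its zero set is closed and has empty interior. This proves (c).

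*Analyticity near $0$.* Let $\omega=\frac34\beta$ and $\mathbb E_i^\omega=e^{-\omega t}\mathbb E_i(0,\infty)$. By (6.1) and (T4), the map $U\mapsto(\dot U-LU,U(0))$ is an isomorphism $\mathbb E_1^\omega\to\mathbb E_0^\omega\times X$.

The power series of
$$\mathcal N(U)=(A(0)-A(U))U+\mathcal G(U)-\mathcal G'(0)U$$
starts at order two, and in each term at most one factor requires the $X_1$ norm. Since $\mathbb E_1^\omega\subset e^{-\omega t}C_b(X)$, the map $\mathcal N$ is analytic from a neighbourhood of $0$ in $\mathbb E_1^\omega$ into $\mathbb E_0^{2\omega}\subset\mathbb E_0^\omega$.

By the analytic inverse function theorem and uniqueness, $U_0\mapsto U\in\mathbb E_1^\omega$ is analytic near $0$. As $2\omega>\beta$, formula (6.5) shows that $\zeta$ is analytic near $0$, with $\zeta'(0)=\mathsf P$.

*Analyticity everywhere.* Fix a solution $U$ and a finite $T$. The map
$$U\mapsto\big(\dot U+A(U)U-\mathcal G(U),\,U(0)\big)$$
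is analytic from $\mathbb E_1(0,T)$ to $\mathbb E_0(0,T)\times X$. Its derivative at $U$ has the form
$$Z\mapsto\big(\dot Z+A(U(t))Z+A_1(t)Z,\ Z(0)\big),$$
where $A(U(t))$ is continuous in $t$ and $\|A_1(\cdot)\|_{X\to X_0}\in L^6(0,T)$.

On sufficiently short subintervals, this is a small perturbation of an autonomous problem with maximal regularity. Solving on successive subintervals shows that the derivative is an isomorphism. Hence $U_0\mapsto U(T)\in X$ is analytic.

Finally, $\zeta(U_0)=e^{-TL}\zeta(U(T))$. By the proof of (b), $U(T)\to0$ in $X$ as $T\to\infty$. Taking $T$ large shows that $\zeta$ is analytic near any given $U_0$. ∎
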